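\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\PSU}{\mathrm{PSU}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Gbar}{\overline{G}}
\newcommand{\Tbar}{\overline{T}}
\newcommand{\Cbar}{\overline{C}}
\newcommand{\godd}{g_{\mathrm{odd},r}(n)}
\newcommand{\geven}{g_{\mathrm{even},r}(n)}
\newcommand{\nr}[1]{\lVert #1\rVert}

\title[Sharp bounds for $r$-regular elements]{A short proof of the sharp bounds for $r$-regular elements in finite classical groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
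Babai, Guest, Praeger and Wilson found the best lower bounds, independent of the field size $q$, for the proportion of $r$-regular elements in a finite classical group. We give a short proof of their theorem. The proportion is an $r$-adically continuous function of $q$, and the bounds are its values at $q=\pm1$. A single argument covers all symplectic and orthogonal groups and includes the prime $r=2$.
\end{abstract}

\maketitle

\section{Introduction}

Let $r$ be a prime. An element of a finite group $G$ is \emph{$r$-regular} if its order is prime to $r$, and $p_r(G)$ denotes the proportion of such elements. Babai, P\'alfy and Saxl \cite{BPS} proved that $p_r(G)\ge 1/(2d)$ for a simple classical group of dimension $d$. For $r=2$ and symplectic or orthogonal groups of odd characteristic, Guest and Praeger \cite{GP} raised this to a bound of order $d^{-3/4}$. Babai, Guest, Praeger and Wilson \cite{BGPW} then determined the optimal bounds for all $r$ other than the characteristic, and Guest \cite{Guest} treated the exceptional groups. Our purpose is to give a simpler proof of the main theorem of \cite{BGPW}.

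To state it, put
\[
\theta=\begin{cases}1/2&\text{if $r$ is odd,}\\ 1/4&\text{if $r=2$,}\end{cases}
\qquad\qquad
c_n(t)=\frac{t(t+1)\cdots(t+n-1)}{n!},
\]
so that $\sum_{n\ge0}c_n(t)u^n=(1-u)^{-t}$, and define
\begin{gather*}
f_r(n)=c_n(\theta),\\
\geven=c_n(\theta)+c_n(-\theta),\qquad \godd=c_n(\theta)-c_n(-\theta).
\end{gather*}
These are the functions of the same names in \cite{BGPW}, because
\begin{align*}
c_n(\tfrac12)&=\frac{(2n)!}{2^{2n}\,n!^2}, & c_n(-\tfrac12)&=-\frac{c_n(\frac12)}{2n-1},\\
c_n(\tfrac14)&=\frac{\Gamma(n+1/4)}{\Gamma(1/4)\,n!}, & c_n(-\tfrac14)&=-\frac{\Gamma(n-1/4)}{4\,\Gamma(3/4)\,n!}.
\end{align*}
Note that $c_n(-\theta)<0$ for $n\ge1$. As in \cite{BGPW}, $\SO_d(q)$ is the group of rational points of the \emph{connected} orthogonal group, so that $\Omega_d(q)=\SO_d(q)$ when $q$ is even. We take $n\ge1$ throughout, and $n\ge2$ for orthogonal groups of dimension $2n$. We write $N_r$ for the largest power of $r$ dividing a nonzero integer $N$.

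\begin{thm}[{\cite[Theorem 1.4]{BGPW}}]\label{t:main}
Fix a prime $r$ and a row of Table~\ref{tab:main}. Let $G=X_d(q)$, where $q$ is a prime power not divisible by $r$.
\begin{enumerate}
\item[(i)] We have $p_r(G)\ge h_{X,r}(n)$.
\item[(ii)] Given $\epsilon>0$, there are infinitely many primes, each having infinitely many powers $q$ such that $p_r(G)<h_{X,r}(n)+\epsilon$.
\item[(iii)] We have $p_r(G/Z(G))=|Z(G)|_r\,p_r(G)$.
\end{enumerate}
\end{thm}

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{lcc}
\hline
$X_d$ & Conditions & $h_{X,r}(n)$\\
\hline
$\PSL_{n+1}$, $\PSU_{n+1}$ & & $1/(n+1)$\\
$\Sp_{2n}$, $\SO_{2n+1}$ & & $f_r(n)$\\
$\SO^+_{2n}$ & & $\geven$\\
$\SO^-_{2n}$ & $n$ odd & $\geven$\\
$\SO^-_{2n}$ & $n$ even & $\godd$\\
$\Omega_{2n+1}$, $\Omega^{\pm}_{2n}$ & & $(2,r)$ times the entry for $\SO$\\
\hline
\end{tabular}
\medskip
\caption{The bounds in Theorem~\ref{t:main}}\label{tab:main}
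\end{table}

The proof in \cite{BGPW}, which is the only earlier one we know, treats four families of groups separately. Each is subdivided according to the order of $q$ modulo $r$, and each has its own argument for sharpness. It uses formulae for the $r$-parts of $q^i\pm1$ and estimates for permutations with restricted cycle lengths, and it quotes \cite{GP} for the symplectic and orthogonal lower bounds when $r=2$.

We write $p_r(G)$, up to a central factor, as $P(q)$, where $P$ is an average over the Weyl group that makes sense at every integer. Table~\ref{tab:main} then records the smaller of $P(1)$ and $P(-1)$, multiplied by the appropriate central factor. Part (ii) is the $r$-adic continuity of $P$. For the symplectic and orthogonal groups, part (i) is a term-by-term comparison of $P(q)$ with $P(1)$ or $P(-1)$, apart from one case in which a count of permutations suffices. We use no result of \cite{BGPW} or \cite{GP}. The inputs are two textbook facts about reductive groups, stated in Section~\ref{s:prelim}, the Weyl groups of the classical groups, the cycle index of $S_n$, and Dirichlet's theorem.

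\begin{remark}
Several ideas are taken from earlier work.

(a) The formula $p_r(G)=P(q)$ is a case of \cite[Theorem 1.3]{NP}, which goes back to Lehrer \cite{Leh} and to Isaacs, Kantor and Spaltenstein \cite{IKS}. It is usually derived from Steinberg's enumerations of unipotent elements and of maximal tori. We prove it by a short induction that needs neither. The induction is modelled on Steinberg's count of unipotent elements \cite[\S15]{St}, with $r$-parts in place of semisimple parts.

(b) The two tori in Section~\ref{s:A} are those used in \cite{BGPW}, and playing off tori of nearly coprime orders is the method of \cite{BPS}. Weighting a permutation according to its number of cycles comes from \cite{GP,BGPW}, and the extremal fields, with $q\equiv\pm1$ modulo a high power of $r$, are those of \cite{BGPW}. The substitution $q\mapsto-q$ is familiar as Ennola duality.
\end{remark}

Section~\ref{s:prelim} proves part (iii) and introduces $P$. Parts (i) and (ii) are proved in Section~\ref{s:A} for linear and unitary groups, and in Section~\ref{s:BCD} for the other groups. Corollary~\ref{c:growth} gives the orders of magnitude of the bounds.

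\section{Preliminaries}\label{s:prelim}

Let $R(H)$ be the number of $r$-regular elements of a finite group $H$. Each $g\in H$ is uniquely a commuting product of an $r$-element $g_r$ and an $r$-regular element. Hence, for every $r$-element $y\in H$,
\begin{equation}\label{e:fibre}
\#\{g\in H: g_r=y\}=R(C_H(y)).
\end{equation}

\begin{lemma}\label{l:centre}
If $K\le Z(H)$, then $p_r(H/K)=|K|_r\,p_r(H)$. In particular, Theorem~\ref{t:main}\emph{(iii)} holds.
\end{lemma}

\begin{proof}
The coset $gK$ is $r$-regular exactly when $g_r\in K$. By \eqref{e:fibre}, this holds for $|K|_r\,R(H)$ elements $g\in H$.
\end{proof}

Let $\Gbar$ be a connected reductive group defined over $\mathbb F_q$, where $r\nmid q$, with Frobenius morphism $F$ and Weyl group $W$, and let $G=\Gbar^F$. On the character group of an $F$-stable maximal torus, $F$ acts as $q\phi$, where $\phi$ has finite order and normalizes $W$. We regard the coset $W\phi$ as a set of integer matrices. We need the following standard facts.

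\begin{enumerate}
\item[(A)] The $G$-classes of $F$-stable maximal tori $\Tbar$ of $\Gbar$ correspond bijectively to the $W$-conjugacy classes $B$ in $W\phi$. If $\Tbar$ corresponds to $B$ and $w\in B$, then $T=\Tbar^F$ has order $|\det(q-w)|$, and $N_G(\Tbar)$ has order $|T||W|/|B|$. See \cite[\S3.3]{Car} or \cite[\S25.1]{MT}.
\item[(B)] For a semisimple element $y\in G$, the group $\Cbar_y=C_{\Gbar}(y)^\circ$ is reductive, and its maximal tori are the maximal tori of $\Gbar$ that contain $y$. The exponent of $C_{\Gbar}(y)/\Cbar_y$ divides the order of $y$. See \cite[\S3.5]{Car} and \cite[Remark 13.15]{DM}.
\end{enumerate}

Let $\nr{N}$ be the $r$-adic absolute value: $\nr N=1/N_r$ for $N\ne0$, and $\nr0=0$. For every integer $x$, define
\begin{equation}\label{e:P}
P(x)=\frac1{|W|}\sum_{w\in W\phi}\nr{\det(x-w)}.
\end{equation}
This function depends only on $r$ and on the action of $W\phi$ on the rational span of the characters. It is therefore unchanged by a central isogeny, and it is the same for all $q$ in a given family of groups.

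\begin{lemma}\label{l:formula}
We have $p_r(G)=P(q)$.
\end{lemma}

\begin{proof}
Sums over $\Tbar$ will run over all $F$-stable maximal tori of $\Gbar$. Put $S(\Gbar)=\sum_{\Tbar}R(T)$, and note that $R(T)=|T|/|T|_r$ since $T$ is abelian. By (A), exactly $|G||B|/(|T||W|)$ tori correspond to the class $B$. Therefore
\[
\sum_{\Tbar}|T|=|G|\qquad\text{and}\qquad S(\Gbar)=|G|\,P(q).
\]
It remains to prove that $R(G)=S(\Gbar)$, which we do by induction on $\dim\Gbar$.

Let $y$ run over the $r$-elements of $G$; these are semisimple. By (B), all $r$-regular elements of $C_G(y)$ lie in $\Cbar_y$. Sorting the elements of $G$, and then those of each $T$, by their $r$-parts, we obtain from \eqref{e:fibre} and (B) that
\[
\sum_y R\bigl(\Cbar_y^{\,F}\bigr)=|G|=\sum_{\Tbar}|T|=\sum_y\ \sum_{\Tbar\ni y}R(T)=\sum_y S(\Cbar_y).
\]
If $y$ is not central in $\Gbar$, then $\dim\Cbar_y<\dim\Gbar$, so the terms for $y$ at the two ends cancel by induction. Each remaining $y$, and there is at least the identity, contributes $R(G)$ on the left and $S(\Gbar)$ on the right. Hence $R(G)=S(\Gbar)$.
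\end{proof}

\begin{lemma}\label{l:cont}
Let $\eta>0$ and $\delta\in\{1,-1\}$. There are infinitely many primes $p\neq r$ such that $P(q)<P(\delta)+\eta$ whenever $q$ is an odd power of $p$.
\end{lemma}

\begin{proof}
Choose $a\ge1$ with $r^{-a}<\eta$. By Dirichlet's theorem, infinitely many primes satisfy $p\equiv\delta\pmod{r^a}$. If $q=p^j$ with $j$ odd, then $\det(q-w)\equiv\det(\delta-w)\pmod{r^a}$ for every $w$. The $r$-adic absolute values of these two integers are thus either equal or both at most $r^{-a}$. So $|P(q)-P(\delta)|\le r^{-a}$.
\end{proof}

Finally, write $b_1,\dots,b_k$ for the cycle lengths of $\sigma\in S_n$. The cycle index formula \cite[\S1.3]{Sta} is
\[
\sum_{n\ge0}\frac{u^n}{n!}\sum_{\sigma\in S_n}t_{b_1}\cdots t_{b_k}=\exp\sum_{b\ge1}\frac{t_bu^b}{b}.
\]
If every $t_b$ equals $t$, the right side is $(1-u)^{-t}$. If $t_b=1$ for odd $b$ and $t_b=0$ for even $b$, it is $\sqrt{(1+u)/(1-u)}=(1+u)(1-u^2)^{-1/2}$. This gives two classical identities (for the second, compare \cite{ET}):
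\begin{align}
\frac1{n!}\sum_{\sigma\in S_n}t^{k}&=c_n(t),\label{e:cycles}\\
\frac1{n!}\,\#\{\sigma\in S_n:\text{every $b_i$ is odd}\}&=c_{\lfloor n/2\rfloor}(\tfrac12).\label{e:odd}
\end{align}

\section{Linear and unitary cases}\label{s:A}

Let $d=n+1$. Put $\delta=1$ for $G=\PSL_d(q)$ and $\delta=-1$ for $G=\PSU_d(q)$, and let $x=\delta q$. For $\SL_d(q)$ or $\SU_d(q)$ respectively, the centre has order $z=(d,x-1)$, and $W\phi$ consists of the maps $\delta\sigma$, with $\sigma\in S_d$ acting on the vectors in $\mathbb Q^d$ of coordinate sum zero. By Lemmas~\ref{l:centre} and~\ref{l:formula},
\begin{equation}\label{e:A}
p_r(G)=z_r\,P(q)=\frac{z_r}{d!}\sum_{\sigma\in S_d}\left\lVert\frac{(x^{b_1}-1)\cdots(x^{b_k}-1)}{x-1}\right\rVert.
\end{equation}

\begin{lemma}\label{l:A}
Parts \emph{(i)} and \emph{(ii)} of Theorem~\ref{t:main} hold for these groups.
\end{lemma}

\begin{proof}
The cycle types $(d)$ and $(d-1,1)$ each make up a proportion at least $1/d$ of $S_d$. For them, the quotient in \eqref{e:A} equals
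\[
M=1+x+\dots+x^{d-1}\qquad\text{and}\qquad N=x^{d-1}-1
\]
respectively. A common divisor of $M$ and $N$ divides $(x-1)M-xN=x-1$. It then divides $d$ as well, since $M\equiv d\pmod{x-1}$. So $\min\{M_r,N_r\}\le z_r$, and one of the two cycle types already contributes at least $1/d$ to \eqref{e:A}. This proves (i).

As a polynomial in $x$, the quotient in \eqref{e:A} vanishes at $x=1$ unless $\sigma$ is a $d$-cycle, when its value is $d$. Hence $P(\delta)=1/(d\,d_r)$. Since $p_r(G)\le d_rP(q)$, Lemma~\ref{l:cont} with $\eta=\epsilon/d_r$ proves (ii).
\end{proof}

\section{Symplectic and orthogonal cases}\label{s:BCD}

Let $W_n$ be the group of $n\times n$ signed permutation matrices. Suppose that $w\in W_n$ has underlying permutation $\sigma$, with cycle lengths $b_1,\dots,b_k$. Let $s_i$ be the product of the nonzero entries of $w$ along the $i$th cycle, and put $s(w)=s_1\cdots s_k$. Then
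\[
\det(x-w)=(x^{b_1}-s_1)\cdots(x^{b_k}-s_k).
\]
For fixed $\sigma$, each of the $2^k$ sequences $(s_1,\dots,s_k)$ occurs equally often.

For $\Sp_{2n}(q)$ and $\SO_{2n+1}(q)$ we have $W\phi=W_n$, and we put $\tau=0$. For $\SO_{2n}^{\pm}(q)$ we have $W\phi=\{w\in W_n:s(w)=\pm1\}$, and we put $\tau=\pm1$. In all cases $P(x)$ is the mean over $W_n$ of $(1+\tau s(w))\nr{\det(x-w)}$. For $\delta=\pm1$, the substitution $w\mapsto\delta w$ multiplies $s(w)$ by $\delta^n$, and so
\begin{equation}\label{e:B}
P(\delta x)=\frac1{2^nn!}\sum_{w\in W_n}\bigl(1+\tau\delta^ns(w)\bigr)\prod_{i=1}^k\nr{x^{b_i}-s_i}.
\end{equation}
Every term here is nonnegative.

At $x=1$ the product vanishes unless all $s_i=-1$. For a given $\sigma$, this condition holds for a proportion $2^{-k}$ of the matrices $w$, and for these $s(w)=(-1)^k$ and the product is $\nr2^k$. As $\nr2/2=\theta$, identity \eqref{e:cycles} gives
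\begin{equation}\label{e:ends}
P(\delta)=c_n(\theta)+\tau\delta^nc_n(-\theta).
\end{equation}
Put $h=\min\{P(1),P(-1)\}$. Since $c_n(-\theta)<0$, we see that $h=f_r(n)$ if $\tau=0$, that $h=\godd$ if $\tau=-1$ and $n$ is even, and that $h=\geven$ otherwise. Thus $h$ is the entry of Table~\ref{tab:main} for $\Sp$ or $\SO$.

\begin{lemma}\label{l:min}
For every integer $q$ prime to $r$, we have $P(q)\ge h$.
\end{lemma}

\begin{proof}
Suppose first that, for some $\delta=\pm1$, the integer $x=\delta q$ satisfies
\begin{equation}\label{e:good}
\nr{x^b+1}=\nr2\qquad\text{for all }b\ge1.
\end{equation}
Then the terms of \eqref{e:B} in which all $s_i=-1$ are the same at $x$ as at $1$, and the other terms vanish at $1$. Hence $P(q)=P(\delta x)\ge P(\delta)\ge h$.

If $r=2$, we obtain \eqref{e:good} by choosing $\delta$ so that $x\equiv1\pmod4$. If $r$ is odd and $q^j\equiv\delta\pmod r$ for some odd $j$ and some sign $\delta$, then $x=\delta q$ has odd order modulo $r$. No power of $x$ is then congruent to $-1$, and again \eqref{e:good} holds.

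In the remaining case, $r$ is odd and $\nr{q^b\pm1}=1$ for every odd $b$. Take $\delta=1$ and $x=q$ in \eqref{e:B}. The product equals $1$ whenever all cycles of $\sigma$ have odd length, and $1+\tau s(w)$ has mean $1$ over the matrices $w$ with a given $\sigma$. The sequence $c_m(\frac12)$ decreases with $m$, so \eqref{e:odd} and \eqref{e:ends} give
\[
P(q)\ge c_{\lfloor n/2\rfloor}(\tfrac12)\ge c_{n-1}(\tfrac12)=c_n(\tfrac12)-c_n(-\tfrac12)\ge h.\qedhere
\]
\end{proof}

\begin{lemma}\label{l:BCD}
Parts \emph{(i)} and \emph{(ii)} of Theorem~\ref{t:main} hold for the symplectic and orthogonal groups.
\end{lemma}

\begin{proof}
For $\Sp$ and $\SO$, Lemma~\ref{l:formula} gives $p_r(G)=P(q)$. We claim that $p_r(G)=(2,r)P(q)$ for $\Omega$. If $q$ is even, then $r$ is odd and $\Omega=\SO$, so this is clear. If $q$ is odd, then $G$ is the quotient of the finite spin group by a central subgroup of order $2$. The spin group has the same function $P$ as $\SO$, so the claim follows from Lemmas~\ref{l:centre} and~\ref{l:formula}.

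Part (i) is now Lemma~\ref{l:min}. Part (ii) follows from Lemma~\ref{l:cont}, with $\eta=\epsilon/2$ and with $\delta$ chosen so that $P(\delta)=h$.
\end{proof}

Lemmas~\ref{l:centre}, \ref{l:A} and~\ref{l:BCD} complete the proof of Theorem~\ref{t:main}. We finish with the orders of magnitude stated in \cite[Theorems 1.1(b) and 1.2(b)]{BGPW}. The exponent $\theta-1$ below is $-3/4$ for $r=2$ and $-1/2$ for odd $r$.

\begin{corollary}\label{c:growth}
Let $G$ be a symplectic or orthogonal group from Table~\ref{tab:main}, or its projective version, and let $r\nmid q$. Then $p_r(G)\ge n^{\theta-1}/10$. For infinitely many powers $q$ of each of infinitely many primes, $p_r(G)\le 7n^{\theta-1}$.
\end{corollary}

\begin{proof}
For $0<t<1$, the inequalities $1+t/j\ge(1+1/j)^t$ and $1-v\le e^{-v}$ give
\begin{equation}\label{e:growth}
t\,n^{t-1}\le\frac tn\prod_{j=1}^{n-1}\Bigl(1+\frac tj\Bigr)=c_n(t)=\prod_{j=1}^n\Bigl(1-\frac{1-t}j\Bigr)\le n^{t-1}.
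\end{equation}
For $n\ge2$ we also have $|c_n(-\theta)|/c_n(\theta)\le(1-\theta)/(1+\theta)\le3/5$. Hence $\frac1{10}n^{\theta-1}\le h\le\frac85n^{\theta-1}$. Passing to $\Omega$ and passing to the projective group each multiply the proportion by $1$ or $2$, so $P(q)\le p_r(G)\le4P(q)$. Now apply Lemmas~\ref{l:min} and~\ref{l:cont}.
\end{proof}

\begin{remark}
Formula \eqref{e:B} also improves an upper bound of \cite{BGPW}. Let $r=2$ and choose $x=\delta q\equiv1\pmod4$. The mean of $\nr{x^b-1}$ and $\nr{x^b+1}$ is at most $3/8$, so \eqref{e:B}, \eqref{e:cycles} and \eqref{e:growth} give $P(q)\le2c_n(3/8)\le2n^{-5/8}$ for every odd $q$. In \cite[Theorem 1.3(b)]{BGPW}, the exponent is $-5/8$ for $q\equiv1\pmod4$ and $-1/2$ for $q\equiv-1\pmod4$.
\end{remark}

\end{document}
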